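\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda_{\varepsilon,n}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{Uniform eigenvalue asymptotics for a highly non-self-adjoint
differential operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues $\lam$ of an operator from the theory of rotating liquid films
tend to $n$ as $\eps\to0$, but grow quadratically as $n\to\infty$. We obtain a
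single expansion, valid for all $n$ and all $\eps\in(0,2)$, which determines them
with an error exponentially small in $n+1/\eps$. For fixed $n$ we show that the
resulting series in $\eps$ diverges, find the exact rate of divergence, and prove
that its Borel sum is the eigenvalue when $\eps$ is small.
\end{abstract}

\section{Introduction}

Benilov, O'Brien and Sazonov \cite{bobs} modelled a thin film on the inner wall of
a rotating cylinder by the equation $\partial f/\partial t=Hf$. Here $H$ is the
closure in $L^2(-\pi,\pi)$ of
\begin{equation}
 f\mapsto\eps\,(\sin(\theta)f')'+f',\qquad
 f\in\mathcal{C}^2_{\mathrm{per}}([-\pi,\pi]).
\end{equation}
Formal WKB calculations and numerical evidence led them to expect that the
eigenvalues of $-iH$ are real and approach the integers as $\eps\to0$.

Davies \cite{davies} proved that the resolvent is compact when $0<\eps<2$, and we
assume this condition throughout. Weir \cite{weir1,weir2} proved that the spectrum
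of $-iH$ consists of $0$ and real numbers $\pm\lam$, where
$0<\lambda_{\eps,1}<\lambda_{\eps,2}<\cdots$, and that $\lam/n^2$ tends to an
explicit multiple of $\eps$ as $n\to\infty$. Boulton, Levitin and Marletta
\cite{blm} extended the reality of the eigenvalues to more general coefficients.
Davies and Weir \cite{dw} then proved that $\lam\to n$ as $\eps\to0$ for each fixed
$n$. Their proof uses dominated convergence of resolvent kernels and gives no rate.
Chugunova and Volkmer \cite{cv} have also studied these eigenvalues. We have not
been able to consult their paper, and we claim no priority for elementary bounds
such as Lemma \ref{lem:bounds}, or for expansions to finite order in one of the two
limits taken separately.

In this paper we treat both limits, and every regime between them, at once. Put
\begin{equation}\label{eq:par}
 \kappa=\frac1{2\eps},\qquad N=n+\kappa,\qquad
 \sigma=\frac\kappa N=\frac1{1+2\eps n}.
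\end{equation}
Our main result, Theorem \ref{thm:main}, provides recursively computable analytic
functions $E_k$ on $[0,1]$ and an absolute constant $C$ such that
\begin{equation}\label{eq:main}
 \Bigl|\lam-\eps\sum_{k=0}^{l-1}E_k(\sigma)N^{2-2k}\Bigr|
 \le\eps nN\Bigl(\frac{Cl}{N}\Bigr)^{2l}
\end{equation}
for all $\eps\in(0,2)$, $n\ge1$ and $l\ge1$. One term therefore approximates the
whole spectrum to within $O(\eps)$, and a suitable number of terms does so to within
$O(\e^{-cN})$. It also follows that $\lam-n\to0$ if and only if $\eps^2n^3\to0$,
which is the exact range of validity of the theorem of Davies and Weir. For fixed
$n$ we obtain $\lam\sim n+\sum_{j\ge1}c_{n,j}\eps^{2j}$, and we prove in Theorem
\ref{thm:borel} that this series is Borel summable to $\lam$ for small $\eps$, with
\begin{equation}\label{eq:late}
 c_{n,j}\sim(-1)^{j-1}\,\frac{2^{4n+1}}{\{n!\,(n-1)!\}^2}\,
 \frac{\Gamma(2j+4n)}{\pi^{2j+4n}}\qquad(j\to\infty).
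\end{equation}
Hence the factor $Cl$ in \eqref{eq:main} cannot be replaced by $o(l)$ (Corollary
\ref{cor:sharp}). We know of no earlier expansion of $\lam$ which is uniform in
both parameters, and of no earlier result on the divergence or summability of the
series.

In Section \ref{sec:change} we pass to a Schr\"odinger equation with potential
proportional to $1/\sinh t$. Bohr--Sommerfeld rules with error bounds are known for
wells without singularities at bounded energies; see \cite{dmy}, and \cite{gg} for
analytic wells. They do not cover our problem, in which the turning point runs into
a pole as $\sigma\to1$ and escapes to infinity as $\sigma\to0$. In Section
\ref{sec:quant} we avoid both degenerations by writing an exact quantization
condition as an integral over one fixed complex segment (Theorem \ref{thm:quant}).
Counting zeros by integrating a logarithmic derivative is an idea of Dunham
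\cite{dunham}, and a related exact condition appears in \cite{blm}. In Section
\ref{sec:riccati} we expand the integrand by the standard device of Cauchy
estimates on shrinking domains, and in Section \ref{sec:main} we solve for the
eigenvalue. Section \ref{sec:borel} adapts the dispersion relation method of Bender
and Wu \cite{bw}; see \cite{ggs,hs} for the rigorous theory of Borel summability
and large orders for the anharmonic oscillator.

\section{A change of variables}\label{sec:change}

We start from the following results of \cite[Sections 2--5]{weir2}. Let
$p(x)=(1-x)^{1+1/\eps}(1+x)^{1-1/\eps}$. Then the $\lam$ are the eigenvalues of the
Friedrichs realization of
\begin{equation}
 -(pf')'=\frac{2\lambda}{\eps}\,\frac{p}{x(1-x^2)}\,f,\qquad 0<x<1.
\end{equation}
This realization has compact resolvent, and its eigenfunctions are the solutions
which are smooth on $[0,1]$ and vanish at $0$. The substitution $x=\tanh(t/2)$,
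$f=\e^{\kappa t}u$, $\mu=\lambda/\eps=2\kappa\lambda$ gives
\begin{equation}\label{eq:ode}
 u''=Qu,\qquad Q(t)=\kappa^2-\frac{\mu}{\sinh t},
\end{equation}
and shows that $\lam/\eps$ is the $n$th min-max value on $H^1_0(0,\infty)$ of
\begin{equation}\label{eq:ray}
 \int_0^\infty(|u'|^2+\kappa^2|u|^2)\dd t\Big/
 \int_0^\infty\frac{|u|^2}{\sinh t}\dd t .
\end{equation}

\begin{definition}
For $\lambda\in\mathbf{C}$, $\re\kappa>-1/2$ and $\mu=2\kappa\lambda$, let $u$ be the
Frobenius solution $u(t)=\e^{-\kappa t}g(\e^{-t})$ of \eqref{eq:ode} in $\re t>0$,
where $g$ is holomorphic in the unit disc and $g(0)=1$. Put
$\Phi(\kappa,\lambda)=\lim_{t\to0}u(t)$.
\end{definition}

The exponents at the regular singular point $t=0$ are $0$ and $1$. Thus the limit
exists and equals the Wronskian $uu_1'-u'u_1$, where $u_1=t+O(t^2)$ is the solution
holomorphic in $|\im t|<\pi$. In particular $\Phi$ is holomorphic. For real
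$\kappa>1/4$ its zeros in $\lambda$ are the $\lam$. At such a zero $u$ is a multiple
of $u_1$, so it is holomorphic in $\{\re t>0\}\cup\{|\im t|<\pi\}$. By Sturm's
oscillation theorem \cite[Chapter 14]{weidmann}, the $n$th eigenfunction has exactly
$n-1$ zeros in $(0,\infty)$.

\begin{lemma}\label{lem:bounds}
The eigenvalue $\lam$ is a non-decreasing function of $\eps$, and
\[ \tfrac12(n+\eps n^2)\le\lam\le n+\eps n^2. \]
\end{lemma}
\begin{proof}
After the substitution $t=\eps r$, $\eps$ times the quotient \eqref{eq:ray} has
numerator $\int(|u'|^2+|u|^2/4)\dd r$ and weight $\eps/\sinh(\eps r)$. This weight
decreases as $\eps$ increases, which proves the first statement.

Next, $(\e^t-1)^{-1}\le1/\sinh t\le2(\e^t-1)^{-1}$. For Hulth\'en's weight
$(\e^t-1)^{-1}$ \cite{hulthen} the decaying solution is
$\e^{-\kappa t}\,{}_2F_1(\kappa+b,\kappa-b;1+2\kappa;\e^{-t})$, where
$b=\sqrt{\kappa^2+\mu}$. Its value at $t=0$ is
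$\Gamma(1+2\kappa)/\{\Gamma(1+\kappa+b)\Gamma(1+\kappa-b)\}$, so the eigenvalues for
this weight are $\mu=n(n+2\kappa)$. The bounds follow by the min-max principle.
\end{proof}

\section{The quantization condition}\label{sec:quant}

In this section $\lambda=\lam$, and $u$ is the corresponding eigenfunction. We show
that $u'/u$ omits a half-line on a domain independent of $\eps$ and $n$, and then
recover $N$ from an integral of $u'/u$.

\begin{definition}
Let $D$ be the union of the strip $0<\im t<\pi$ and the two half-strips
\[ \{\re t>0,\ 0<\im t<2\pi\},\qquad\{\re t<0,\ -\pi<\im t<\pi\}. \]
Let $\gamma\subset D$ be the straight segment from $-1$ to $1+i\pi$.
\end{definition}

The domain $D$ is simply connected, and $u$ and $Q$ are holomorphic in it. Since
\[ \im\frac{-1}{\sinh t}=\frac{\cosh(\re t)\sin(\im t)}{|\sinh t|^2}, \]
the function $-1/\sinh t$ is non-real in $D$ except on the half-lines $(-\infty,0)$
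and $i\pi+(0,\infty)$. On these it is positive.

\begin{lemma}\label{lem:omit}
The function $u$ has no zeros in $D$, and $-u'/u$ takes no value in $(-\infty,0]$
there. Moreover, $-u'(-1)/u(-1)>0$.
\end{lemma}
\begin{proof}
If $t\in D\setminus(-\infty,0)$, then integration by parts along a horizontal ray
gives
\[ -\overline{u(t)}u'(t)=\int_0^\infty\bigl(|u'|^2+Q|u|^2\bigr)(t+s)\dd s. \]
If $\im t\ne\pi$, then $\im Q$ has a fixed non-zero sign on the ray, so the integral
is not real. If $\im t=\pi$, then $Q>0$ on the ray and the integral is positive.
For $t<0$ we use $u(0)=0$ to obtain
$-\overline{u(t)}u'(t)=\int_t^0(|u'|^2+Q|u|^2)\dd s>0$. Thus
$-\bar uu'\notin(-\infty,0]$ throughout $D$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:quant}
We have $\displaystyle\im\int_\gamma\Bigl(-\frac{u'}u\Bigr)\dd t=\pi N$.
\end{theorem}
\begin{proof}
Take the branch of $\arg u$ in $D$ for which $\arg u=-\kappa\im t+o(1)$ as
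$\re t\to+\infty$. On $i\pi+(0,\infty)$ the factor $g(\e^{-t})$ is real and
non-zero, so $\arg u(1+i\pi)=-\pi\kappa$.

On the real axis $u$ is real. It has exactly $n$ zeros there, counting the origin,
and all are simple. Follow the real axis from $+\infty$ to $-1$, passing above each
zero on a small semicircle. Each semicircle increases $\arg u$ by $\pi$, so
$\arg u(-1)=\pi n$. The imaginary part of the integral is
$\arg u(-1)-\arg u(1+i\pi)=\pi(n+\kappa)$.
\end{proof}

\section{The Riccati equation}\label{sec:riccati}

We now approximate the integrand in Theorem \ref{thm:quant}. In this section and the
next, $c$ and $C$ denote positive absolute constants whose values may change, and
all powers are principal. With the notation \eqref{eq:par}, put
\[ h=\frac1N,\qquad E_*=\frac{\lam}{\eps N^2},\qquad w=-\frac{hu'}u,\qquad
   q(t;\sigma,E)=\sigma^2-\frac E{\sinh t}. \]
Then
\begin{equation}\label{eq:ric}
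 hw'=w^2-q(\,\cdot\,;\sigma,E_*),\qquad\frac1\pi\im\int_\gamma w\dd t=1.
\end{equation}
By Lemma \ref{lem:bounds}, $(\sigma,E_*)$ lies in the compact set
\[ K=\{(\sigma,E):0\le\sigma\le1,\ \tfrac12(1-\sigma^2)\le E\le1-\sigma^2\}. \]
Since $(0,0)\notin K$, we have $q\notin(-\infty,0]$ on $D\times K$.

Write $S_r=\{t:\dist(t,\gamma)<r\}$ and fix $\rho>0$ with
$\overline{S_\rho}\subset D$. By compactness there are $a>0$ and a bounded complex
neighbourhood $\Omega$ of $K$, invariant under conjugation, such that
\begin{equation}\label{eq:a}
 \dist(q,(-\infty,0])\ge2a\quad\text{on }S_\rho\times\Omega.
\end{equation}
On every disc $|\zeta-q|\le a$ arising in this way, $\sqrt\zeta$ is holomorphic, is
bounded by an absolute constant $M$, and has Lipschitz constant at most
$1/(2\sqrt a)$.

\begin{definition}
If $F(t,\zeta)$ is holomorphic in $t$ and in some parameters $\zeta$, put
\[ \langle F\rangle(\zeta)=\frac1{2\pi i}\Bigl\{\int_\gamma F(t,\zeta)\dd t
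   -\overline{\int_\gamma F(t,\bar\zeta)\dd t}\Bigr\}. \]
This is holomorphic in $\zeta$, and equals $\pi^{-1}\im\int_\gamma F\dd t$ for real
$\zeta$. Define $w_j(t;\sigma,E)$ and $A_k(\sigma,E)$ by
\begin{equation}\label{eq:rec}
 w_0=\sqrt q,\qquad 2w_0w_j=w_{j-1}'-\sum_{i=1}^{j-1}w_iw_{j-i},\qquad
 A_k=\langle w_{2k}\rangle.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:limit}
As $N\to\infty$, $\sup_{S_\rho}|w-\sqrt{q(\,\cdot\,;\sigma,E_*)}|\to0$, uniformly
with respect to $\eps$ and $n$.
\end{lemma}
\begin{proof}
Take any sequence of pairs $(\eps,n)$ with $N\to\infty$. By Lemma \ref{lem:omit} and
Montel's theorem, it has a subsequence along which $(\sigma,E_*)$ converges in $K$
and $w$ converges locally uniformly in $D$, either to a holomorphic function or to
$\infty$. In the second case $v=1/w$ and $v'$ tend to zero, contradicting
$-hv'=1-qv^2$. In the first case $hw'\to0$, so the square of the limit of $w$ is the
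limit of $q$. As $w(-1)>0$, the limit is the principal root. Every sequence thus has
a subsequence along which the assertion holds, which is enough.
\end{proof}

\begin{lemma}\label{lem:A0}
On $K$ we have $\partial_EA_0\ge c$ and
\begin{equation}\label{eq:A0}
 A_0(\sigma,E)=\sigma+\frac1\pi\int_{-\infty}^\infty
 \im\sqrt{\sigma^2+iE\sech s}\dd s.
\end{equation}
For each $\sigma\in[0,1]$ there is exactly one $E_0(\sigma)$ with
$(\sigma,E_0(\sigma))\in K$ and $A_0(\sigma,E_0(\sigma))=1$. The function $E_0$ is
analytic on $[0,1]$, and $E_*-E_0(\sigma)\to0$ uniformly as $N\to\infty$.
\end{lemma}
\begin{proof}
Deform $\gamma$ into the polygonal path with vertices $-1$, $-R$, $-R+i\pi/2$,
$R+i\pi/2$, $R+i\pi$, $1+i\pi$. The first and last sides contribute real numbers to
$\int\sqrt q\dd t$, and each vertical side contributes $i\pi\sigma/2+o(1)$ as
$R\to\infty$. This gives \eqref{eq:A0}. The same deformation applied to
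$\partial_E\sqrt q$ gives
\[ \partial_EA_0=\frac1{2\pi}\int_{-\infty}^\infty
   \re\,(\sigma^2+iE\sech s)^{-1/2}\sech s\dd s>0, \]
and the lower bound follows by compactness.

By \eqref{eq:ric} and Lemma \ref{lem:limit}, $A_0(\sigma,E_*)\to1$ uniformly as
$N\to\infty$. We may let $N\to\infty$ with any prescribed $\sigma\in(0,1)$, so
$E_0(\sigma)$ exists for these $\sigma$. It exists for $\sigma=0,1$ because $K$ is
compact. The remaining assertions follow from $\partial_EA_0\ge c$ and the implicit
function theorem.
\end{proof}

\begin{theorem}\label{thm:P}
There is $\delta>0$ such that for each $m\ge1$ there is a function
$P_m(\sigma,E,z)$, holomorphic on $\Omega\times\{|z|<\delta/m\}$, with the following
properties.
\begin{enumerate}
\item[(i)] $P_m$ is even in $z$, and $P_m=\sum_{2k\le m}A_kz^{2k}+O(z^{m+1})$ as
$z\to0$.
\item[(ii)] $|P_m-A_0|\le Cm|z|$, and $P_m(1,0,z)=1$.
\item[(iii)] If $h<\delta/m$, then $|P_m(\sigma,E_*,h)-1|\le(Cmh)^m$.
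\end{enumerate}
\end{theorem}
\begin{proof}
Define $\Psi_0=\sqrt q$ and $\Psi_{j+1}=\sqrt{q+z\Psi_j'}$. Let
$\delta\le a\rho/(2M)$ and $|z|<\delta/m$, and put $\rho_j=\rho(1-j/2m)$. Suppose
that $j<m$ and that $\Psi_j$ is holomorphic in all variables and bounded by $M$ for
$t\in S_{\rho_j}$. Cauchy's estimate gives $|z\Psi_j'|\le2mM|z|/\rho\le a$ on
$S_{\rho_{j+1}}$. Hence $\Psi_{j+1}$ has the same properties there, and
$|\Psi_{j+1}-\Psi_0|\le Cm|z|$. By induction $P_m=\langle\Psi_m\rangle$ is defined
and satisfies the bound in (ii). If $(\sigma,E)=(1,0)$, then every $\Psi_j$ equals
$1$, so $P_m=1$.

A second induction gives $\Psi_{j+1}-\Psi_j=O(z^{j+1})$. Therefore
$\Psi_m^2=q+z\Psi_m'+O(z^{m+1})$, and the Taylor coefficients of $\Psi_m$ up to
order $m$ are the $w_j$. The map $t\mapsto i\pi-t$ preserves $q$ and each $S_r$, so
$\Psi_j(i\pi-t,-z)=\Psi_j(t,z)$, again by induction. Since this map reverses both
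$\gamma$ and the sign of $\mathrm{d}t$, $P_m$ is even in $z$. This proves (i).

By Lemma \ref{lem:limit} we may reduce $\delta$ so that $h<\delta$ implies
$\re w>0$ and $|hw'|=|w^2-q|\le a$ on $S_\rho$. Then $w=\sqrt{q+hw'}$ and
$|w|\le M$ there. Take $E=E_*$ and $z=h$. The Lipschitz bound for the square root
and Cauchy's estimate give
\[ \sup_{S_{\rho_{j+1}}}|w-\Psi_{j+1}|\le
   \frac{mh}{\rho\sqrt a}\,\sup_{S_{\rho_j}}|w-\Psi_j|. \]
Thus $|w-\Psi_m|\le2M(Cmh)^m$ on $\gamma$, and (iii) follows from \eqref{eq:ric}.
\end{proof}

\section{Uniform expansion of the eigenvalues}\label{sec:main}

Since $\partial_EA_0\ne0$, the equation
\begin{equation}\label{eq:formal}
 \sum_{k\ge0}A_k(\sigma,E)z^{2k}=1
\end{equation}
has a unique formal solution $E=\sum_{k\ge0}E_k(\sigma)z^{2k}$ whose leading term is
the function $E_0$ of Lemma \ref{lem:A0}. For example, $E_1=-A_1/\partial_EA_0$,
evaluated at $E=E_0(\sigma)$. In this section we prove that this solution describes
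all the eigenvalues.

\begin{theorem}\label{thm:main}
The functions $E_k$ are holomorphic in a common complex neighbourhood $\Sigma$ of
$[0,1]$ and vanish at $\sigma=1$. There is an absolute constant $C$ such that
$|E_k|\le(Ck)^{2k}$ on $\Sigma$ for $k\ge1$, and
\[ \Bigl|\lam-\eps\sum_{k=0}^{l-1}E_k(\sigma)N^{2-2k}\Bigr|
   \le\eps nN\Bigl(\frac{Cl}N\Bigr)^{2l} \]
for all $\eps\in(0,2)$, $n\ge1$ and $l\ge1$, where $N$ and $\sigma$ are given by
\eqref{eq:par}.
\end{theorem}
\begin{proof}
Put $b(\sigma)=\partial_EA_0(\sigma,E_0(\sigma))$. By Lemma \ref{lem:A0} we can
choose $\Sigma$ and $r,b_0>0$ so that $E_0$ is holomorphic and bounded on $\Sigma$,
$|b|\ge b_0$ there, and
\[ (\sigma,E)\in\Omega,\qquad|\partial_EA_0(\sigma,E)-b(\sigma)|\le|b(\sigma)|/4 \]
whenever $\sigma\in\Sigma$ and $|E-E_0(\sigma)|\le2r$. Now use Theorem
\ref{thm:P}(ii) and Cauchy's estimate. After reducing $\delta$, independently of
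$m$, we have
\[ |P_m-A_0|\le b_0r/2,\qquad|\partial_EP_m-b|\le|b|/2 \]
for $|z|<\delta/m$ and $|E-E_0(\sigma)|\le r$. The second inequality implies that
\begin{equation}\label{eq:inj}
 |P_m(\sigma,E,z)-P_m(\sigma,E',z)|\ge\tfrac12b_0|E-E'|
\end{equation}
for $E$ and $E'$ in this disc. On its boundary, $|P_m-1-b(E-E_0)|\le3|b|r/4$. By
Rouch\'e's theorem the equation $P_m=1$ has exactly one root $E=\cE_m(\sigma,z)$ in
the disc, and this root is simple.

The function $\cE_m$ is holomorphic on $\Sigma\times\{|z|<\delta/m\}$, even in $z$,
and bounded independently of $m$. By Theorem \ref{thm:P}(i),
\[ \cE_m(\sigma,z)=\sum_{2k\le m}E_k(\sigma)z^{2k}+O(z^{m+1}). \]
Cauchy's estimate with $m=2k$ gives $|E_k|\le(Ck)^{2k}$. Since $E_0(1)=0$ and
$P_m(1,0,z)=1$, we have $\cE_m(1,z)=0$. Hence $E_k(1)=0$, and
\begin{equation}\label{eq:van}
 |\cE_m(\sigma,z)|\le C(1-\sigma)\qquad(0\le\sigma\le1).
\end{equation}

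By Lemma \ref{lem:A0} we may also suppose that $h<\delta$ implies
$|E_*-E_0(\sigma)|\le r$. Given $l$, put $m=2l+1$ and $X=mh/\delta$. Suppose first
that $X\le1/2$. Then \eqref{eq:inj} and Theorem \ref{thm:P}(iii) give
\[ |E_*-\cE_m(\sigma,h)|\le C(Cmh)^m\le h\,(Clh)^{2l}, \]
and $h\le n/N=1-\sigma$. By \eqref{eq:van} and Cauchy's estimate, $\cE_m(\sigma,h)$
differs from $\sum_{k<l}E_k(\sigma)h^{2k}$ by at most $C(1-\sigma)X^{2l}$. Therefore
\begin{equation}\label{eq:scaled}
 \Bigl|E_*-\sum_{k<l}E_k(\sigma)h^{2k}\Bigr|\le(1-\sigma)(Clh)^{2l}.
\end{equation}
If instead $X>1/2$, we use $E_*\le2(1-\sigma)$ and, for $k<l$,
\[ |E_k(\sigma)|h^{2k}\le C(1-\sigma)X^{2k}\le C(1-\sigma)4^{-k}(2X)^{2l}. \]
These give \eqref{eq:scaled} again. It remains to multiply by $\eps N^2$ and note
that $(1-\sigma)N=n$.
\end{proof}

\begin{corollary}\label{cor:exp}
There are absolute constants $c,C>0$ such that, for all $\eps$ and $n$,
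\[ |\lam-\eps N^2E_0(\sigma)|\le C\eps\,\frac nN,\qquad
   \Bigl|\lam-\eps\sum_{0\le k<cN}E_k(\sigma)N^{2-2k}\Bigr|\le C\e^{-cN}. \]
\end{corollary}
\begin{proof}
The first bound is the case $l=1$. For the second, take $l=\lceil cN\rceil$ with
$c=1/(2\e C)$, where $C$ is the constant in the theorem. If $cN\ge1$ the error is at
most $2N^2\e^{-2cN}$, and otherwise it is bounded.
\end{proof}

To calculate the first terms we note from \eqref{eq:rec} that $w_1=q'/(4q)$ and
$w_2=(w_1/2w_0)'+w_1^2/(2w_0)$. For real parameters $w_1/w_0$ is real at both ends
of $\gamma$, so
\begin{equation}\label{eq:A1}
 A_1=\tfrac1{32}\langle q'^2q^{-5/2}\rangle.
\end{equation}

\begin{corollary}\label{cor:range}
For all $\eps$ and $n$,
\[ |\lam-n-\eps^2n^3|\le C\eps^4n^5. \]
Along any sequence of pairs $(\eps,n)$, we have $\lam-n\to0$ if and only if
$\eps^2n^3\to0$.
\end{corollary}
\begin{proof}
Put $\nu=\eps n=(1-\sigma)/(2\sigma)$. When $\nu$ is bounded away from zero the
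inequality follows from Lemma \ref{lem:bounds}, so suppose that $\nu$ is small.
Expansion of \eqref{eq:A0} gives
\[ A_0=\sigma+\frac E{2\sigma}-\frac{E^3}{32\sigma^5}+O(E^5). \]
Thus $Z=E_0/(4\sigma^2)$ satisfies $\nu=Z-Z^3+O(Z^5)$, and
\[ \eps N^2E_0=Z/\eps=n+\eps^2n^3+O(\eps^4n^5). \]
In \eqref{eq:A1} the term of lowest order in $E$ is a multiple of
$E^2\langle(\coth^3t)'\rangle$, which vanishes. Hence $A_1=O(E^3)$ and
$\eps E_1(\sigma)=O(\eps\nu^3)$. The remainder for $l=2$ is $O(\eps^4n)$, and the
inequality follows.

This proves that $\eps^2n^3\to0$ is sufficient. It also gives $\nu_0>0$ such that
$\lam-n\ge n\nu^2/2$ when $\nu\le\nu_0$. By monotonicity in $\eps$ we have
$\lam-n\ge\frac12n\min(\nu,\nu_0)^2$ in general, which proves necessity.
\end{proof}

\begin{corollary}\label{cor:high}
For fixed $\eps$, $\lam/N^2$ has a complete asymptotic expansion in powers of
$N^{-2}$ as $n\to\infty$. With $\beta=\Gamma(1/4)^2/(2\sqrt\pi)$,
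\[ \lam=\frac{\pi^2\eps}{\beta^2}\Bigl\{\Bigl(n+\frac1{2\eps}\Bigr)^2
   -\frac1{2\pi\eps^2}-\frac1{4\pi}\Bigr\}+O(n^{-2}). \]
\end{corollary}
\begin{proof}
The $A_k$ depend on $\sigma$ only through $\sigma^2$, so the $E_k$ are even near
$\sigma=0$. Substituting $\sigma=\kappa h$ in their Taylor series gives the first
statement.

At $\sigma=0$, \eqref{eq:A0} gives $A_0=\beta\sqrt E/\pi$. Deforming $\gamma$ to pass
along $[0,i\pi]$, we also find there that
\[ J:=\langle q^{-1/2}\rangle=\frac1{\pi\sqrt{2E}}\int_0^\pi\sqrt{\sin\theta}
   \dd\theta=\frac2{\beta\sqrt E}. \]
We have $\partial A_0/\partial(\sigma^2)=J/2$. Moreover $q'/q=-\coth t$ and
$(q^{-1/2}\coth t)'=q^{-1/2}(1-\frac12\coth^2t)$ at $\sigma=0$, so \eqref{eq:A1}
gives $A_1=J/16$. Equation \eqref{eq:formal} therefore reads
\[ \frac{\beta\sqrt E}\pi+\frac{(\kappa^2+1/8)h^2}{\beta\sqrt E}=1+O(h^4), \]
and squaring it gives the formula.
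\end{proof}

\begin{remark}
For $\eps=1$ and $n=3,4,5$ the last formula, without its error term, gives $8.6213$,
$14.3635$ and $21.5412$. The values computed in \cite[Table 2]{davies} are $8.6219$,
$14.3638$ and $21.5414$.
\end{remark}

\section{Divergence and Borel summability}\label{sec:borel}

We now fix $n$, on which all constants may depend. We continue $\lam$ analytically
to the half-plane $\re\kappa\ge0$, calculate its imaginary part on the boundary, and
apply Cauchy's formula.

Let $\Delta=\{\lambda:|\lambda-n|\le1/2\}$ and
$\Pi=\{\re t\ge0\}\setminus i\pi\mathbf{Z}$, and put $d(t)=\dist(t,i\pi\mathbf{Z})$.
The solution $u$ of Section \ref{sec:change} extends to $\Pi$, where
$\re\tanh(t/2)\ge0$. We write $W_\lambda$ for the Whittaker function
$W_{\lambda,1/2}$. It is the solution of $W''=(1/4-\lambda/r)W$ which is asymptotic
to $\e^{-r/2}r^\lambda$ as $r\to+\infty$, and it satisfies
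\begin{equation}\label{eq:whit}
 W_\lambda(0)=\frac1{\Gamma(1-\lambda)},\qquad
 \int_0^\infty W_n(r)^2\,\frac{\mathrm{d}r}r=n!\,(n-1)!.
\end{equation}
Indeed, $W_n=(-1)^{n-1}(n-1)!\,r\e^{-r/2}L^{(1)}_{n-1}(r)$; see
\cite[Sections 13.14 and 13.18]{dlmf}.

\begin{lemma}\label{lem:outer}
Write $u=u_0\psi$, where $u_0=\e^{-\kappa t}\tanh(t/2)^\lambda$. There is $R_0\ge1$
such that
\[ |\psi(t)-1|+d(t)|\psi'(t)|\le\frac C{|\kappa|d(t)} \]
whenever $\re\kappa\ge0$, $\lambda\in\Delta$, $t\in\Pi$ and $|\kappa|d(t)\ge R_0$.
\end{lemma}
\begin{proof}
We have $u_0'/u_0=-\kappa+\lambda/\sinh t$ and
\[ (u_0^2\psi')'=-Vu_0^2\psi,\qquad V=\frac{\lambda^2-\lambda\cosh t}{\sinh^2t}. \]
On $\Pi$, $|1/\sinh t|\le C/d(t)$ and $|V|\le C/d(t)^2$. Consider the ray
$t_s=t+s\e^{-i(\arg\kappa)/2}$, $s\ge0$. Since $d(t_s)\ge s/\sqrt2$ and
$d(t_s)\ge d(t)-s$, we have $d(t_s)\ge(d(t)+s)/4$. If $R_0$ is large, then
\[ \frac{\mathrm{d}}{\mathrm{d}s}\log|u_0(t_s)^2|\le-\sqrt2\,|\kappa|+\frac C{d(t)}
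   \le-|\kappa|. \]
Also $\psi(t_s)\to1$ and $\psi'(t_s)\to0$ as $s\to\infty$. Let $\|\cdot\|$ be the
supremum norm on the ray. Integration from infinity gives
\[ |\psi'(t_s)|\le\frac{C\|\psi\|}{|\kappa|(d(t)+s)^2},\qquad
   \|\psi-1\|\le\frac{C\|\psi\|}{|\kappa|d(t)}. \]
For large $R_0$ the second inequality implies $\|\psi\|\le2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose that $|\kappa|\to\infty$ with $\re\kappa\ge0$, and that
$\lambda\to\lambda_0$ in $\Delta$. Then
\[ U(r):=(4\kappa)^\lambda u(r/2\kappa)\to W_{\lambda_0}(r) \]
uniformly on bounded subsets of $(0,\infty)$. If $\kappa=i\xi$ with $\xi>0$, then
also
\[ \widetilde U(r):=\e^{\pi\xi}(4\kappa)^{-\lambda}u(-i\pi+r/2\kappa)
   \to W_{-\lambda_0}(r), \]
together with its derivative, locally uniformly on $\{r\ne0:0\le\arg r\le\pi\}$.
\end{lemma}
\begin{proof}
The function $U$ satisfies
\begin{equation}\label{eq:U}
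 U''=\Bigl(\frac14-\frac\lambda{2\kappa\sinh(r/2\kappa)}\Bigr)U.
\end{equation}
By Lemma \ref{lem:outer} it is uniformly bounded on $[2R_0,2R_0+1]$, and hence so is
$U'$. Every sequence therefore has a subsequence along which the Cauchy data at
$2R_0$ converge. Along it, $U$ and $U'$ converge locally uniformly on $(0,\infty)$,
and the limit solves Whittaker's equation. By Lemma \ref{lem:outer} the limit is
$\e^{-r/2}r^{\lambda_0}(1+O(1/r))$, so it is $W_{\lambda_0}$.

Next write \eqref{eq:U} as $rU''=B(r)U$, where $B$ converges uniformly on $(0,1]$.
The Volterra equation
\[ U(r)=U(1)+(r-1)U'(1)+\int_r^1\frac{s-r}s\,B(s)U(s)\dd s \]
has a bounded, uniformly convergent kernel. The convergence of $U$ is therefore
uniform on $(0,1]$.

The function $\widetilde U$ satisfies \eqref{eq:U} with $-\lambda$ in place of
$\lambda$, and $\tanh(t/2)=\coth(r/4\kappa)$ at $t=-i\pi+r/2\kappa$. The first
argument thus identifies its limit for $r>0$ as $W_{-\lambda_0}$. The upper half of
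the $r$-plane corresponds to $\re t\ge0$, and the differential equation propagates
the convergence to it.
\end{proof}

Letting $r\to0$, we see that
$(4\kappa)^\lambda\Phi(\kappa,\lambda)\to1/\Gamma(1-\lambda)$ uniformly on $\Delta$.
By Rouch\'e's theorem there is $R$ such that $\Phi(\kappa,\cdot)$ has exactly one
zero $\Lambda(\kappa)$ in $\Delta$ when $\re\kappa\ge0$ and $|\kappa|\ge R$. This
zero is simple and interior, so $\Lambda$ is holomorphic, up to and including the
boundary. Moreover $\Lambda(\bar\kappa)=\overline{\Lambda(\kappa)}$, and
$\Lambda(\kappa)\to n$ as $|\kappa|\to\infty$. By Corollary \ref{cor:range} we may
choose $R$ so large that $\Lambda(\kappa)=\lam$ for real $\kappa\ge R$.

\begin{lemma}\label{lem:flux}
As $\xi\to+\infty$,
\[ \tau(\xi):=-\frac1\pi\im\Lambda(i\xi)\sim
   \frac{(4\xi)^{4n}\e^{-2\pi\xi}}{\{n!\,(n-1)!\}^2}. \]
\end{lemma}
\begin{proof}
Put $\kappa=i\xi$, $\lambda=\Lambda(i\xi)$ and $Y=|(4\kappa)^\lambda|$. We have
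$U(0)=0$, and $|U'(r)|\le C(1+|\log r|)$ on $(0,1]$ by \eqref{eq:U}. Combining this
with the two preceding lemmas, we obtain
\begin{equation}\label{eq:dom}
 |U(r)|\le Cr^{1/2}(1+r)^{n+1}\e^{-r/2}\qquad(0<r\le\pi\xi).
\end{equation}
We first find the size of $Y$. Integrate
\[ (U'W_n-UW_n')'=\Bigl(\frac nr-\frac\lambda{2\xi\sin(r/2\xi)}\Bigr)UW_n \]
over $(0,\xi)$. The boundary term vanishes at $0$, and by Lemma \ref{lem:outer} it is
exponentially small at $\xi$. Since $\{2\xi\sin(r/2\xi)\}^{-1}=1/r+O(r/\xi^2)$,
\eqref{eq:dom} gives
\[ (\lambda-n)\int_0^\xi UW_n\,\frac{\mathrm{d}r}r=O(\xi^{-2}). \]
The integral tends to $n!\,(n-1)!$ by dominated convergence. Hence
$\lambda=n+O(\xi^{-2})$ and $Y\sim(4\xi)^n$.

Now let $v(\theta)=u(-i\theta)$. Then $v(0)=0$ and
$v''=(\xi^2-2\xi\lambda/\sin\theta)v$ on $(0,\pi)$. With $\theta_1=\pi-1/(2\xi)$, it
follows that
\begin{equation}\label{eq:flux}
 \im(\bar vv')(\theta_1)=-2\xi\,\im\lambda
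 \int_0^{\theta_1}\frac{|v|^2}{\sin\theta}\dd\theta.
\end{equation}
On $(0,\pi/2)$ we put $r=2\xi\theta$ and use \eqref{eq:whit}, \eqref{eq:dom} and
dominated convergence. This part of the integral is asymptotic to
$Y^{-2}n!\,(n-1)!$. The rest is exponentially small, by Lemma \ref{lem:outer} on
$[\pi/2,\pi-R_0/\xi]$ and by the convergence of $\widetilde U$ on
$[\pi-R_0/\xi,\theta_1]$.

The point $\theta_1$ corresponds to $r=\e^{i\pi}$ in the definition of
$\widetilde U$. Writing $W=W_{-n}$, the left side of \eqref{eq:flux} is therefore
\[ 2\xi Y^2\e^{-2\pi\xi}\bigl\{\im(\overline WW')(\e^{i\pi})+o(1)\bigr\}. \]
Since $W$ is real for $r>0$ and $W(0)=1/n!$, its Frobenius expansion is
\[ W(r)=\frac1{n!}\{F(r)+nrG(r)\log r\}, \]
where $F$ and $G$ are entire, have real coefficients, and equal $1$ at the origin.
On the negative axis the differential equation is real, so $\im(\overline WW')$ is
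constant there. Letting $r\to0$ with $\arg r=\pi$ shows that the constant is
$\pi n/(n!)^2$. Substitution in \eqref{eq:flux} gives
$-\im\lambda\sim\pi Y^4\e^{-2\pi\xi}\{n!\,(n-1)!\}^{-2}$, as required.
\end{proof}

\begin{theorem}\label{thm:borel}
For each $n$, $\lam$ has an asymptotic expansion $n+\sum_{j\ge1}c_{n,j}\eps^{2j}$ as
$\eps\to0$, whose coefficients satisfy \eqref{eq:late}. In particular, the series
diverges for every $\eps\ne0$. Its Borel transform
\[ \mathcal{B}_n(s)=n+\sum_{j\ge1}\frac{c_{n,j}}{(2j)!}\,s^{2j} \]
extends holomorphically to $|\im s|<\pi$, and for all sufficiently small $\eps>0$,
\[ \lam=\int_0^\infty\e^{-s}\,\mathcal{B}_n(\eps s)\dd s. \]
\end{theorem}
\begin{proof}
The function $\Lambda(\sqrt\zeta)-n$ is holomorphic in $|\zeta|>R^2$, cut along the
negative axis. It is continuous up to the boundary and tends to zero at infinity.
Its boundary values at $\zeta=-\xi^2\pm i0$ differ by $-2\pi i\tau(\xi)$. Cauchy's
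formula gives, for real $\kappa>R$,
\begin{equation}\label{eq:disp}
 \lam=n+\sum_{j\ge1}g_j\kappa^{-2j}
 +\int_R^\infty\frac{2\xi\,\tau(\xi)}{\xi^2+\kappa^2}\dd\xi.
\end{equation}
Here the series is the contribution of the circle $|\zeta|=R^2$, and
$|g_j|\le CR^{2j}$. All moments of $\tau$ are finite. Expanding
$(\xi^2+\kappa^2)^{-1}$ to any finite order and putting $\kappa^{-2}=4\eps^2$, we
obtain the asymptotic expansion, with
\[ c_{n,j}=4^j\Bigl\{g_j+2(-1)^{j-1}\int_R^\infty\xi^{2j-1}\tau(\xi)\dd\xi\Bigr\}. \]
Any bounded range of $\xi$ contributes only $O(C^j)$. By Lemma \ref{lem:flux} the
integral is thus asymptotic to
$4^{4n}\{n!\,(n-1)!\}^{-2}(2\pi)^{-2j-4n}\Gamma(2j+4n)$, which proves
\eqref{eq:late}.

For $|s|<\pi$ we may sum under the integral sign to obtain
\[ \mathcal{B}_n(s)=n+\sum_{j\ge1}\frac{g_j(2s)^{2j}}{(2j)!}
   +\int_R^\infty\frac{2(1-\cos2\xi s)}\xi\,\tau(\xi)\dd\xi. \]
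The series is entire and is $O(\e^{2R|s|})$. The integral is holomorphic for
$|\im s|<\pi$ and bounded for real $s$. Finally,
\[ \int_0^\infty\e^{-s}(1-\cos2\xi\eps s)\dd s=\frac{\xi^2}{\xi^2+\kappa^2}, \]
so for $\kappa>R$ Fubini's theorem turns the Borel integral into \eqref{eq:disp}.
\end{proof}

\begin{corollary}\label{cor:sharp}
The error bound in Theorem \ref{thm:main} is false if $Cl$ is replaced by
$\eta_l\,l$, for any positive sequence $\eta_l\to0$.
\end{corollary}
\begin{proof}
Suppose that the bound holds. Let $N\to\infty$ with $\sigma\in(0,1)$ fixed, and
compare with the case $l+1$ of Theorem \ref{thm:main}. This gives
$|E_l|\le(\eta_l\,l)^{2l}$ on $[0,1]$. We also have $|E_l|\le(Cl)^{2l}$ on $\Sigma$.
By the two-constants theorem in $\Sigma\setminus[0,1]$, $|E_l|^{1/2l}=o(l)$ uniformly
on a fixed disc centred at $\sigma=1$.

Now take $n=1$. By Theorem \ref{thm:main}, $c_{1,j}$ is the coefficient of
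$\eps^{2j}$ in the Taylor series of
\[ \sum_{k=0}^j\eps^{2k-1}(2\sigma)^{2k-2}E_k(\sigma),\qquad
   \sigma=\frac1{1+2\eps}. \]
Cauchy's estimate on a small fixed circle in the $\eps$-plane gives
$|c_{1,j}|^{1/2j}=o(j)$, which contradicts \eqref{eq:late}.
\end{proof}

\end{document}
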